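\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dhor}{\mathrm{d}_{\mathrm{h}}}
\newcommand{\dver}{\mathrm{d}_{\mathrm{v}}}
\newcommand{\dhn}{\mathrm{d}_{\mathrm{h}\nabla}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Frm}{\mathrm{F}}
\newcommand{\Csf}{\mathsf{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\title{Lepage Equivalents of Optimal Order\\ with the Closure Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On any fibred manifold we construct a single linear, local assignment of global Lepage equivalents to Lagrangians of all orders, such that the Lepage equivalent is closed exactly when the Lagrangian is null. A Lagrangian of order $k$ is sent to a form of order $2k-1$, horizontal over the jet manifold of order $k-1$. Both numbers are optimal, and for $k=1$ the form is that of Krupka and Betounes. We also show that any Lepage equivalent can be corrected to have the closure property without raising its order. In the second part of the paper we show that choices are unavoidable. With $m$ independent and at least $m$ dependent variables, a linear construction using only a connection on the base needs order $k+m(k-1)$. For $m,k\ge2$ there is no construction free of auxiliary data, as Saunders suspected. Finally, his conjectured global homotopy formula fails on the round sphere.
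\end{abstract}

\section{Introduction}

Lagrangians with the same Euler--Lagrange equations describe the same field theory, and it is desirable that their Lepage equivalents should have the same exterior derivative. For a linear construction this is the \emph{closure property}: the Lepage equivalent is closed if and only if the Lagrangian is null. In the first order case the fundamental Lepage equivalent of Krupka~\cite{Kru77} and Betounes~\cite{Bet84} has this property. It is global, it is horizontal over the total space, and it lives on the same jet manifold as the Poincar\'e--Cartan form.

For Lagrangians of order $k\ge2$ only some of these features have been recovered. Voicu, Garoiu and Vasian~\cite{Voi22} obtained the closure property in a chart, with a form of order at most $4k-2$. Urban and Voln\'a~\cite{Urb22} treated a class of second order Lagrangians in two independent variables, and a local second order analogue of the fundamental form was proposed in~\cite{Pal22}. Saunders~\cite{Sau24} gave a global construction for every $k$, using a symmetric linear connection on the base manifold and a homotopy operator on the infinite jet manifold. Its drawback, as he points out, is that the bound on the order grows with the number $m$ of independent variables. The Poincar\'e--Cartan form, by contrast, has order $2k-1$.

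In the first part of this paper we show that the closure property costs nothing in order. Theorem~\ref{Text} strengthens \cite[Theorems~4.1 and~4.2]{Sau24}: any Lepage equivalent may be given the closure property by a correction defined on the same jet manifold. Our main result, Theorem~\ref{Tmain}, gives one global linear operator, defined on Lagrangians of all orders, which has the closure property and reduces to the fundamental Lepage equivalent in order one. For every $k$ it sends Lagrangians of order $k$ to forms of order $2k-1$ horizontal over the jet manifold of order $k-1$, and no Lepage equivalent can in general do better.

In the second part we ask which auxiliary choices are needed. If there are at least $m$ dependent variables, the least order attainable linearly from a connection on the base is exactly $k+m(k-1)$ (Theorem~\ref{Tbase}), so the drawback of the method of~\cite{Sau24} is intrinsic to it. We then settle two questions left open in that paper. For $m\ge2$, no construction for second order Lagrangians, linear or not, has the closure property and is free of choices (Theorem~\ref{Tnat}). The homotopy formula conjectured there is false, whatever numerical coefficients are used (Theorem~\ref{Tconj}).

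\section{Notation}

Our notation is close to that of~\cite{Sau24}. The fibred manifold $\pi\colon E\to M$ has base dimension $m$ and fibre dimension $n\ge1$, and $J^k\pi$ is its $k$-jet manifold, with $J^0\pi=E$. Forms are identified with their pullbacks to higher jet manifolds, and a form \emph{has order $k$} if it is defined on $J^k\pi$. We write $\Omega^{p,q}$ for the $p$-contact $(p+q)$-forms of finite order, $\rd=\dhor+\dver$ for the splitting of the exterior derivative, and $\omega^{(p)}$ for the $p$-contact component of $\omega$. A form is \emph{contact} if $h\omega=\omega^{(0)}$ vanishes, and \emph{at least $2$-contact} if $\omega^{(1)}$ vanishes as well. The contact components of a form of order $k$ have order $k+1$; they have order $k$ if the form is horizontal over $J^{k-1}\pi$.

Jet coordinates are $(x^i,u^\alpha_I)$, where $I\in\mathbb{N}^m$ is a multi-index of length $\abs{I}$, and $1_i$ is the $i$-th unit multi-index. Total derivatives are $d_i$ and $d_I$, and
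\[
\theta^\alpha_I=\rd u^\alpha_I-u^\alpha_{I+1_j}\rd x^j,\qquad \omega_0=\rd x^1\wedge\dots\wedge\rd x^m,\qquad \omega_j=i_{\p/\p x^j}\omega_0 .
\]

A linear map between spaces of forms, or of sections of vector bundles, is a \emph{linear differential operator} if in coordinates the coefficients of the image are combinations, with smooth coefficients, of partial derivatives of bounded order of the coefficients of the argument. Such an operator also acts on objects defined only above an open subset of $E$, and our assertions about operators include these local objects. We fix a partition of unity $\{\chi_U\}$ on $E$ subordinate to a locally finite cover by fibred charts $U$.

\section{Background}\label{Sback}

A Lagrangian is a form $\lambda=L\omega_0\in\Omega^{0,m}$, and a source form is a form $\varepsilon_\alpha\theta^\alpha\wedge\omega_0$. An $m$-form $\vartheta$ is a \emph{Lepage equivalent} of $\lambda$ if $h\vartheta=\lambda$ and
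\[
(\rd\vartheta)^{(1)}=\dver\lambda+\dhor\vartheta^{(1)}
\]
is a source form. This source form is then the Euler--Lagrange form $\varepsilon_\lambda$, and $\lambda$ is \emph{null} if $\varepsilon_\lambda=0$. If $\vartheta$ is closed then $\lambda$ is null, so only the converse is at issue in the closure property.

We shall use two classical Lepage equivalents, both independent of the coordinates (see \cite[Section~3]{Sau24}). The first is the fundamental Lepage equivalent of a first order Lagrangian,
\begin{equation}\label{EKB}
\gamma_1\lambda=\sum_{p=0}^{m}\frac1{(p!)^2}\,\frac{\p^pL}{\p u^{\alpha_1}_{j_1}\cdots\p u^{\alpha_p}_{j_p}}\,\theta^{\alpha_1}\wedge\dots\wedge\theta^{\alpha_p}\wedge\omega_{j_1\dots j_p},
\end{equation}
where $\omega_{j_1\dots j_p}=i_{\p/\p x^{j_p}}\omega_{j_1\dots j_{p-1}}$; it has the closure property~\cite{Bet84,Kru77}. The second is the principal Lepage equivalent of a second order Lagrangian. Writing $\dver L=L_\alpha\theta^\alpha+L^j_\alpha\theta^\alpha_j+L^{ij}_\alpha\theta^\alpha_{ij}$ with $L^{ij}_\alpha$ symmetric, it is
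\begin{equation}\label{Epr}
\vartheta^{\mathrm{pr}}_\lambda=L\omega_0+\bigl((L^j_\alpha-d_iL^{ij}_\alpha)\theta^\alpha+L^{ij}_\alpha\theta^\alpha_i\bigr)\wedge\omega_j .
\end{equation}

For higher orders we need integration by parts in a global form. In a chart $U$ we have
\[
a\,\theta^\alpha_{K+1_j}\wedge\omega_0=-\dhor(a\,\theta^\alpha_K\wedge\omega_j)-(d_ja)\,\theta^\alpha_K\wedge\omega_0 .
\]
Iterating this gives a linear operator $P_U\colon\Omega^{1,m}\to\Omega^{1,m-1}$ such that $\omega-\dhor P_U\omega$ is always a source form. If $\omega=\sum_Ia^I_\alpha\theta^\alpha_I\wedge\omega_0$, then $P_U\omega$ is a constant linear combination of the forms
\begin{equation}\label{Eparts}
(d_Ja^I_\alpha)\,\theta^\alpha_K\wedge\omega_j,\qquad \abs{J}+\abs{K}=\abs{I}-1 .
\end{equation}
Put $P_1\omega=\sum_UP_U(\chi_U\omega)$. Then $P_1$ is global, it annihilates source forms, and $\omega-\dhor P_1\omega$ is a source form. In particular, if $\lambda$ has order $k$ then $\lambda-P_1\dver\lambda$ is a global Lepage equivalent of order $2k-1$.

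Two further published results will be used.

\begin{Proposition}[\cite{AD80}, {\cite[p.~123]{Kru15}}]\label{Pnull}
If $\lambda$ is a null Lagrangian of order $k\ge1$, then above a neighbourhood of each point of $E$ we have $\lambda=h(\rd\eta)$ for an $(m-1)$-form $\eta$ of order $k-1$.
\end{Proposition}

\begin{Proposition}[the de Rham--Saito lemma~\cite{Sai76}]\label{Psaito}
Let $\xi_{a,i}$ $(1\le a\le p$, $1\le i\le m)$ be indeterminates and put $\xi_a=\xi_{a,i}\rd x^i$. Let $A$ be a $q$-form in the $\rd x^i$ with coefficients in $\R[\xi]$, and let $1\le l\le p$ and $q\le m-l$. If $\xi_1\wedge\dots\wedge\xi_l\wedge A=0$, then $A=\sum_{a\le l}\xi_a\wedge B_a$ for some $(q-1)$-forms $B_a$ with coefficients in $\R[\xi]$.
\end{Proposition}

Saito's hypothesis is that $q$ be less than the depth of the ideal generated by the coefficients of $\xi_1\wedge\dots\wedge\xi_l$. Here these are the maximal minors of a generic $l\times m$ matrix, and the depth is $m-l+1$~\cite{BV88}.

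\section{Contact forms of finite order}

Fix $r\ge1$. In this section we construct a homotopy operator for $\rd$ on contact forms which does not leave $J^r\pi$. The local exactness of the complex of contact forms on $J^r\pi$ is due to Krupka~\cite{Kru90}; see also Anderson's Jacobian subcomplex~\cite{And89} and Vitolo's finite order spectral sequence~\cite{Vit01}. We need a differential operator which also respects the at least $2$-contact forms, and so we give a complete argument. The representation of forms by polynomials is a variant of the transform used in~\cite{BCO81}. The passage from an algebraic homotopy to a differential one, by a finite geometric series, is a device of Rumin~\cite{Rum99}.

In a chart, put $\psi^\alpha_I=\theta^\alpha_I$ for $\abs{I}<r$, $\psi^\alpha_I=\rd u^\alpha_I$ for $\abs{I}=r$, and $\psi^\alpha_I=0$ for $\abs{I}>r$. The $\rd x^i$ and the nonzero $\psi^\alpha_I$ form a coframe on $J^r\pi$, and $\rd\psi^\alpha_I=\rd x^j\wedge\psi^\alpha_{I+1_j}$. Call a form \emph{constant} if its coefficients in this coframe are constant. Let $\delta$ be the restriction of $\rd$ to constant forms, extended linearly over functions. Give $\rd x^i$ weight $1$ and $\psi^\alpha_I$ weight $r+1-\abs{I}$, so that $\delta$ preserves weight.

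If $\beta$ is a constant $q$-form in the $\rd x^i$, represent $\beta\wedge\psi^{\alpha_1}_{I_1}\wedge\dots\wedge\psi^{\alpha_p}_{I_p}$ by the polynomial
\[
\xi_1^{I_1}\cdots\xi_p^{I_p}\;\beta\otimes e^{\alpha_1}\otimes\dots\otimes e^{\alpha_p},
\]
skew-symmetrized under simultaneous permutations of the $\xi_a$ and of the tensor factors. The polynomials $A$ which arise have degree at most $r$ in each $\xi_a$. We write $A_\bd$ for the component of multidegree $\bd=(d_1,\dots,d_p)$, and $\br=(r,\dots,r)$. In this representation
\[
\delta A=(\xi_1+\dots+\xi_p)\wedge A ,
\]
where terms of degree greater than $r$ in any $\xi_a$ are discarded.

To read off the contact components, substitute $\psi^\alpha_I=\theta^\alpha_I+u^\alpha_{I+1_j}\rd x^j$ for $\abs{I}=r$. Each factor made horizontal contributes a multiplication by $\xi_a\wedge{}$ and one coordinate of order $r+1$. The result is symmetric in those factors, so it is the polarization of a polynomial in the coordinates of order $r+1$. In a given contact component, different values of $p$ give polynomials of different degrees. Therefore each $p$ may be treated separately, there are no nonzero contact forms with $p=0$, and for $p\ge1$:
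\begin{align}
&A\text{ is contact}&&\iff&&\xi_1\wedge\dots\wedge\xi_p\wedge A_\br=0;\label{EC1}\\
&A\text{ is at least $2$-contact}&&\iff&&\Bigl(\bigwedge_{b\ne c}\xi_b\Bigr)\wedge A_{\br-e1_c}=0\quad\text{for all $c$ and all $e\ge0$.}\label{EC2}
\end{align}
These conditions have constant coefficients and are homogeneous in weight. In particular both kinds of form are the sections of vector sub-bundles of $\bigwedge T^*J^r\pi$.

We claim that if $\nu$ is a constant contact form of degree at most $m$, then:
\begin{itemize}
\item[(A)] if $\delta\nu=0$, then $\nu=\delta\mu$ for a constant contact form $\mu$;
\item[(B)] if $\delta\nu$ is at least $2$-contact, then $\nu-\delta\mu$ is at least $2$-contact for a constant contact form $\mu$.
\end{itemize}
The operator $\delta$ and the conditions \eqref{EC1} and \eqref{EC2} commute with permutations. We may therefore ignore skew-symmetry, restoring it at the end by averaging, and we may ignore the factors $e^\alpha$. So let $A$ be a polynomial $q$-form with $p+q\le m$, homogeneous of total degree $pr-e$. Proposition~\ref{Psaito} then applies for every $l\le p$. Any homogeneous primitive of $A$ has total degree less than $pr$, and so is automatically contact.

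If $e=0$, then \eqref{EC1} gives $A=\sum_a\xi_a\wedge B_a$ with $B_a$ of multidegree $\br-1_a$. Thus $A=\delta\sum_aB_a$, and both claims hold. Suppose from now on that $e\ge1$.

For (A), let $\bd$ be the lexicographically greatest multidegree with $A_\bd\ne0$, and let $l$ be the first index with $d_l<r$. The component of $\delta A=0$ of multidegree $\bd+1_l$ is
\[
\xi_l\wedge A_\bd+\sum_{b\ne l}\xi_b\wedge A_{\bd+1_l-1_b}=0 .
\]
The terms with $b>l$ vanish by the choice of $\bd$. Hence $\xi_1\wedge\dots\wedge\xi_l\wedge A_\bd=0$, and $A_\bd=\sum_{a\le l}\xi_a\wedge B_a$ with $B_a$ of multidegree $\bd-1_a$. In $\delta B_a$ the terms $\xi_b\wedge B_a$ with $b<a$ are discarded, because $d_b=r$, and those with $b>a$ have multidegree smaller than $\bd$. So subtracting $\delta\sum_aB_a$ from $A$ lowers the greatest multidegree, and (A) follows by induction.

For (B), put $A_c=A_{\br-e1_c}$. The component of $\delta A$ of multidegree $\br-(e-1)1_c$ is $\xi_c\wedge A_c$ plus multiples of the $\xi_b$ with $b\ne c$. So \eqref{EC2}, applied to $\delta A$, gives $\xi_1\wedge\dots\wedge\xi_p\wedge A_c=0$. Thus $A_c=\sum_b\xi_b\wedge B_{cb}$ with $B_{cb}$ of multidegree $\br-e1_c-1_b$. As $\delta B_{cc}=\xi_c\wedge B_{cc}$, the component of $A-\delta\sum_cB_{cc}$ of multidegree $\br-e1_c$ is $\sum_{b\ne c}\xi_b\wedge B_{cb}$. This satisfies \eqref{EC2}, proving (B).

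We now turn these facts into an algebraic homotopy. Let $C^j\supset C^j_2$ be the spaces of constant $j$-forms which are contact and at least $2$-contact respectively. All complements below are chosen to be graded by weight. For $j\le m$ choose a complement $W^j_2$ to the kernel of $\delta$ in $C^j_2$, and enlarge it to a complement $W^j$ to the kernel of $\delta$ in $C^j$. By (A) and (B),
\[
C^j=\delta W^{j-1}\oplus W^j,\qquad \delta W^j\cap C^{j+1}_2=\delta W^j_2\qquad(j\le m).
\]
In particular $C^j_2=\delta W^{j-1}_2\oplus W^j_2$ for $j\le m$. On constant $(j+1)$-forms, with $j\le m$, define $\kappa_U$ to be the inverse of $\delta\colon W^j\to\delta W^j$ on $\delta W^j$, and zero on a complement. If $j<m$ we take this complement to contain $W^{j+1}$. If $j=m$ we take it to contain a complement to $\delta W^m_2$ in $C^{m+1}_2$. Put $\kappa_U=0$ in all other degrees, and extend it linearly over functions. Then $\kappa_U$ preserves weight, takes contact values, and preserves the at least $2$-contact forms. Moreover $\delta\kappa_U+\kappa_U\delta$ is the identity on contact forms of degree at most $m$.

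Finally we globalize. For $w\ge2$ the $1$-forms of weight at least $w$ are spanned by the $\theta^\alpha_I$ with $\abs{I}\le r+1-w$, so the filtration of forms by weight is independent of the chart. The operator $\rd-\delta$ raises this filtration, as does multiplication by $\rd\chi_U$. Put
\[
\kappa=\sum_U\chi_U\kappa_U,\qquad N=\mathrm{id}-\rd\kappa-\kappa\rd .
\]
Then $N$ commutes with $\rd$, and preserves both the contact forms and the at least $2$-contact forms. On a contact form of degree at most $m$,
\[
N=-\sum_U\Bigl(\rd\chi_U\wedge\kappa_U+\chi_U\bigl((\rd-\delta)\kappa_U+\kappa_U(\rd-\delta)\bigr)\Bigr)
\]
raises the filtration. As the weights of such forms lie between $1$ and $t=m(r+1)$, we have $N^t=0$ on them. The operator $Q=\kappa(\mathrm{id}+N+\dots+N^{t-1})$ satisfies $\rd Q+Q\rd=\mathrm{id}-N^t$, and we have proved the following.

\begin{Proposition}\label{PQ}
For each $r\ge1$ there is a global linear differential operator $Q$ on forms on $J^r\pi$, lowering the degree by one, which takes contact values, preserves the at least $2$-contact forms, and satisfies $\rd Q\nu+Q\rd\nu=\nu$ for every contact form $\nu$ of degree at most $m$.
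\end{Proposition}

\section{The closure property}

We first correct a given Lepage equivalent $\vartheta$ of order $r$. Let $R$ be the operator $Q$ on $(m+1)$-forms, followed by a vector bundle projection onto the at least $2$-contact $m$-forms on $J^r\pi$. Then $\vartheta-R\rd\vartheta$ has the same $0$-contact and $1$-contact components as $\vartheta$, and so is a Lepage equivalent of the same Lagrangian.

Suppose that this Lagrangian is null. Then $\rd\vartheta$ is at least $2$-contact, so $R\rd\vartheta=Q\rd\vartheta$. Take a chart which is a product of balls centred at the origin. Let $\phi_t$ be the prolongation of $(x,u)\mapsto(x,tu)$, and let $\Delta=\sum_Iu^\alpha_I\,\p/\p u^\alpha_I$. The $(m+1)$-form $\phi_0^*\rd\vartheta$ is pulled back from $M$ and so vanishes. The usual homotopy formula therefore gives
\[
\rd\vartheta=\rd\nu,\qquad \nu=\int_0^1t^{-1}\phi_t^*(i_\Delta\rd\vartheta)\,\rd t .
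\]
The form $\nu$ is contact, because $i_\Delta\rd\vartheta$ is contact and $\phi_t^*$ preserves contact forms. By Proposition~\ref{PQ},
\[
\rd R\rd\vartheta=\rd Q\rd\nu=\rd(\nu-\rd Q\nu)=\rd\vartheta .
\]
This gives our first result.

\begin{Theorem}\label{Text}
For each $r\ge1$ there is a global linear differential operator $R\colon\Omega^{m+1}(J^r\pi)\to\Omega^m(J^r\pi)$, with at least $2$-contact values, having the following property. If $\vartheta$ is any Lepage equivalent of order $r$ of a Lagrangian $\lambda$, then $\vartheta-R\rd\vartheta$ is a Lepage equivalent of $\lambda$ of order $r$, and it is closed if and only if $\lambda$ is null.
\end{Theorem}

Taking $\vartheta=\lambda-P_1\dver\lambda$ already gives order $2k-1$. But the operator depends on $k$, so equivalent Lagrangians of different orders may receive forms with different exterior derivatives. Nor need the result be horizontal over $J^{k-1}\pi$. To remove both defects we need a way of extending operators from one order to the next.

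Let $k\ge2$, and let $B$ be a linear differential operator from Lagrangians of order $k$ to sections of a vector bundle over $J^k\pi$. Suppose that $B$ annihilates the null Lagrangians of order $k-1$. We look for an operator $B'$ which agrees with $B$ in order $k-1$ and annihilates the null Lagrangians of order $k$. Local solutions can be combined using the $\chi_U$, so we may work in a chart and take $B$ to be scalar.

Let $\cP$ be the algebra of polynomials in $x^i$ and $u^\alpha_I$, $\abs{I}\le k$. Grade it by giving these variables degrees $1$ and $k+1-\abs{I}$, so that each graded piece is finite-dimensional. Let $\cP_1$ consist of the null polynomials, and $\cP_2$ of the polynomials of order $k-1$. The grading is induced by the automorphisms $(x,u)\mapsto(tx,t^{k+1}u)$, which preserve nullity and order. Differentiating in $t$ at $t=0$, we see that the homogeneous Taylor components at the origin of a null function $L$ lie in $\cP_1$. In particular $\cP_1$ is graded, as is $\cP_2$. Choose a graded projection $\rho\colon\cP\to\cP_2$ whose kernel contains a complement to $\cP_1\cap\cP_2$ in $\cP_1$. Then $\rho(\cP_1)\subset\cP_1\cap\cP_2$.

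For each point $z$ of the chart on $J^k\pi$ there is a unique map $(x,u)\mapsto(x+a,u+f(x))$, with $f$ a polynomial of degree at most $k$, whose prolongation $g_z$ sends the origin to $z$. The affine map $g_z$ depends smoothly on $z$, and preserves nullity and order. Define
\[
b_z(F)=\bigl(B(F\circ g_z^{-1})\bigr)(z).
\]
This is a combination of derivatives of $F$ at the origin, with coefficients smooth in $z$. It vanishes on $\cP_1\cap\cP_2$. It also depends only on the Taylor polynomial $T_wF$ of graded degree $w$, where $w$ is $k+1$ times the differential order of $B$. Put
\[
(B'L)(z)=b_z\bigl(\rho\,T_w(L\circ g_z)\bigr).
\]
This is a linear differential operator. If $L$ is null, then the argument of $b_z$ lies in $\cP_1\cap\cP_2$, so $B'L=0$. If $L$ has order $k-1$, then $\rho$ acts as the identity, so $B'L=BL$. We record the conclusion.

\begin{Proposition}\label{Pglue}
Let $k\ge2$, and let $B$ be a linear differential operator on $J^k\pi$, acting on Lagrangians, which annihilates the null Lagrangians of order $k-1$. There is a linear differential operator $B'$, with values in the same bundle, which agrees with $B$ on Lagrangians of order $k-1$ and annihilates the null Lagrangians of order $k$.
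\end{Proposition}

We now construct, by induction on $k$, linear differential operators $\gamma_k$ on Lagrangians of order $k$ such that:
\begin{itemize}
\item[(i)] $\gamma_k\lambda$ is an $m$-form of order $k$, horizontal over $J^{k-1}\pi$;
\item[(ii)] if $\lambda$ is null, then $\gamma_k\lambda$ is closed and $h(\gamma_k\lambda)=\lambda$;
\item[(iii)] if $k\ge2$ and $\lambda$ has order $k-1$, then $\gamma_k\lambda=\gamma_{k-1}\lambda$.
\end{itemize}
We start with \eqref{EKB}. Let $k\ge2$, and suppose that $\gamma_{k-1}$ has been constructed.

The Lagrangians of order $k$ which are polynomials of degree at most $m$ on the affine fibres of $J^k\pi\to J^{k-1}\pi$ are the sections of a vector bundle $F\to J^{k-1}\pi$. Horizontalization is a bundle map $h\colon\bigwedge^mT^*J^{k-1}\pi\to F$, of constant rank by \eqref{EC1}. Choose a bundle map $\tau$ in the opposite direction such that $h\tau$ is the identity on the image of $h$. Choose also a section $\sigma\colon J^{k-1}\pi\to J^k\pi$, so that $\sigma^*\lambda$ is a Lagrangian of order $k-1$. Using the operator $Q$ on $J^{k-1}\pi$, define three linear differential operators from sections of $F$ to $m$-forms on $J^{k-1}\pi$:
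\[
D_0\lambda=\tau\lambda-Q\rd\tau\lambda,\qquad D_1\lambda=\gamma_{k-1}(\sigma^*\lambda),\qquad D_2\lambda=D_0\lambda+\rd Q(D_1\lambda-D_0\lambda).
\]

Let $\lambda$ be null of order $k$. By Proposition~\ref{Pnull} it is a section of $F$, and locally $\tau\lambda=\rd\eta+\nu$ with $\nu$ contact. Then $D_0\lambda=\rd\eta+\rd Q\nu$ is closed and has horizontal part $\lambda$. The same is true of $D_2\lambda$, which differs from it by an exact contact form. If moreover $\lambda$ has order $k-1$, then $D_1\lambda=\gamma_{k-1}\lambda$. In that case $D_1\lambda-D_0\lambda$ is closed and contact, so Proposition~\ref{PQ} gives $D_2\lambda=D_1\lambda$.

Next we extend $D_1$ and $D_2$ to all Lagrangians of order $k$. In a chart let $y$ denote the list of coordinates of order exactly $k$. If $L=\sum_{\abs{G}\le m}c_Gy^G$, then Taylor's formula gives
\[
c_G=\frac1{G!}\sum_{\abs{H}\le m}\frac{(-y)^H}{H!}\,\frac{\p^{\abs{G}+\abs{H}}L}{\p y^{G+H}} .
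\]
Substitute the right-hand side for $c_G$ in the coordinate expression of $D_i$, and combine the results using the $\chi_U$. We obtain linear differential operators $\tilde D_i$ on $J^k\pi$, agreeing with $D_i$ on sections of $F$, whose values are $m$-forms horizontal over $J^{k-1}\pi$. The difference $B=\tilde D_1-\tilde D_2$ annihilates the null Lagrangians of order $k-1$. With $B'$ given by Proposition~\ref{Pglue}, put
\[
\gamma_k=\tilde D_2+B' .
\]
This satisfies (i). It equals $D_2$ on null Lagrangians, giving (ii), and it equals $D_1$ on Lagrangians of order $k-1$, giving (iii). The induction is complete.

It remains to impose the Lepage condition. For $\lambda$ of order $k$ write $\gamma=\gamma_k\lambda$; by (iii) this does not depend on the value of $k$ used. Define
\begin{equation}\label{Emain}
\vartheta^\Frm_\lambda=\lambda+\bigl(\gamma^{(1)}-P_1\omega\bigr)+\gamma^{(2)}+\dots+\gamma^{(m)},\qquad\text{where}\quad \omega=\dver\lambda+\dhor\gamma^{(1)} .
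\end{equation}
Then $(\rd\vartheta^\Frm_\lambda)^{(1)}=\omega-\dhor P_1\omega$ is a source form, so $\vartheta^\Frm_\lambda$ is a Lepage equivalent of $\lambda$. If $\lambda$ is null, then (ii) gives $\omega=(\rd\gamma)^{(1)}=0$, so that $\vartheta^\Frm_\lambda=\gamma$ is closed. Being closed and horizontal over $J^{k-1}\pi$, it then projects to $J^{k-1}\pi$. If $k=1$, then $\omega=\varepsilon_\lambda$ is a source form, so $P_1\omega=0$ and $\vartheta^\Frm_\lambda=\gamma_1\lambda$.

By (i), every $\gamma^{(p)}$ has order $k$ and involves only the $\theta^\alpha_K$ with $\abs{K}\le k-1$. Hence $\omega=\sum_{\abs{I}\le k}a^I_\alpha\theta^\alpha_I\wedge\omega_0$, where $a^I_\alpha$ has order $k$ if $\abs{I}=k$ and order $k+1$ if $\abs{I}<k$. The same holds for each $\chi_U\omega$. In \eqref{Eparts} we therefore have $\abs{K}\le k-1$, and $d_Ja^I_\alpha$ has order $2k-1$ in both cases. So $\vartheta^\Frm_\lambda$ has order $2k-1$ and is horizontal over $J^{k-1}\pi$.

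Neither number can be reduced. Take $L=\frac12(u^1_I)^2$ locally, with $I=k1_1$, so that $\varepsilon_\lambda=(-1)^ku^1_{2I}\theta^1\wedge\omega_0$. If $\vartheta$ is a Lepage equivalent of order $s$, then $\varepsilon_\lambda=(\rd\vartheta)^{(1)}$ has order $s+1$, so $s\ge2k-1$. If $\vartheta$ were horizontal over $J^{k-2}\pi$, then $\dhor\vartheta^{(1)}$ could not cancel the term in $\theta^1_I$ in $\dver\lambda$. We have arrived at the main result.

\begin{Theorem}\label{Tmain}
On any fibred manifold there is a linear map $\lambda\mapsto\vartheta^\Frm_\lambda$, defined on Lagrangians of all orders and given in each order by a global differential operator, with the following properties. If $\lambda$ has order $k\ge1$, then:
\begin{enumerate}
\item[\rm(a)] $\vartheta^\Frm_\lambda$ is a Lepage equivalent of $\lambda$ of order $2k-1$, horizontal over $J^{k-1}\pi$, and its components of contact degree at least two have order $k$;
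\item[\rm(b)] $\vartheta^\Frm_\lambda$ is closed if and only if $\lambda$ is null, and in that case it has order $k-1$;
\item[\rm(c)] if $k=1$, then $\vartheta^\Frm_\lambda$ is the fundamental Lepage equivalent \eqref{EKB}.
\end{enumerate}
For all $m$, $n$ and $k$ there are Lagrangians of order $k$ with no Lepage equivalent of order $2k-2$ and, if $k\ge2$, none horizontal over $J^{k-2}\pi$.
\end{Theorem}

Because one local operator serves all orders, $\rd\vartheta^\Frm_\lambda$ depends only on $\varepsilon_\lambda$. So if $\lambda$ is locally equivalent to Lagrangians of order $l\geq1$, then the global form $\rd\vartheta^\Frm_\lambda$ has order $2l-1$, whatever the order of $\lambda$.

\section{Constructions using only the base manifold}

The choices made above live on $E$ and its jet manifolds, whereas in~\cite{Sau24} the only choice is a connection on $M$. We now determine the price of that economy. Let $E=\R^m\times\R^n$ with $n\ge m$. A coordinate-independent construction from a connection, applied to the standard flat connection, commutes with the \emph{translations}
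\[
(x,u)\mapsto(x+a,\,u+f(x)),\qquad a\in\R^m,\quad f\in C^\infty(\R^m,\R^n).
\]
So let $\Theta$ be any linear differential operator, commuting with translations, which sends Lagrangians of order $k$ to Lepage equivalents of order $s$ and has the closure property.

By trading the derivatives $\p/\p x^i$ for total derivatives, we may write $\Theta\lambda$ uniquely as a combination of the forms
\begin{equation}\label{Eterm}
d_J\biggl(\frac{\p^lL}{\p u^{\alpha_1}_{I_1}\cdots\p u^{\alpha_l}_{I_l}}\biggr)\,\theta^{\beta_1}_{K_1}\wedge\dots\wedge\theta^{\beta_p}_{K_p}\wedge\rd x^{i_1}\wedge\dots\wedge\rd x^{i_{m-p}},\qquad\abs{I_a}\le k .
\end{equation}
Each of these commutes with translations, and the translations act transitively on every jet manifold, so the coefficients are constant.

The group $GL(m)\times GL(n)$ acts on such operators by conjugation, and the orbit of $\Theta$ lies in a finite-dimensional rational representation. Our requirements on $\Theta$ are invariant under this action and under affine combinations. By complete reducibility, the affine span of the orbit contains a fixed point: intersect it with an invariant complement to its space of directions. We may therefore assume that $\Theta$ is invariant. Invariance under diagonal matrices then shows that in \eqref{Eterm} the $\beta_a$ are a permutation of the $\alpha_a$, so that $l=p$, and that
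\begin{equation}\label{Eweight}
\abs{J}+\abs{K_1}+\dots+\abs{K_p}=\abs{I_1}+\dots+\abs{I_p}-p .
\end{equation}

Let $T(L)$ be the value of $\Theta\lambda$ on $\p/\p u^1,\dots,\p/\p u^m$; this is a function on $J^s\pi$. For a polynomial $\ell(\xi_1,\dots,\xi_m)$ of degree at most $k$ in each $\xi_a$, let $L_\ell$ be obtained by replacing $\xi_1^{I_1}\cdots\xi_m^{I_m}$ with $u^1_{I_1}\cdots u^m_{I_m}$. Then $T(g(x)L_\ell)=t_\ell(\p/\p x)g$ for a polynomial $t_\ell$, and these polynomials determine $T$. On polynomials of multidegree $\bk=(k_1,\dots,k_m)$, with $1\le k_a\le k$, the map $\ell\mapsto t_\ell$ is a $GL(m)$-equivariant map
\[
S^{k_1}\R^m\otimes\dots\otimes S^{k_m}\R^m\to S^{\abs{\bk}-m}\R^m\otimes{\textstyle\bigwedge^m}\R^m .
\]
The target is irreducible, and by Pieri's rule it occurs exactly once in the domain. Hence there is a constant $b(\bk)$ such that
\begin{equation}\label{Et}
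t_\ell(\eta)=b(\bk)\,\bigl(\det(\p/\p\xi_{a,i})\,\ell\bigr)(\eta,\dots,\eta).
\end{equation}

We show that every $b(\bk)$ is nonzero. If $\lambda$ has order one, then \eqref{Eweight} shows that $\Theta\lambda$ is horizontal over $E$. For the null Lagrangian $\lambda=h(\rd u^1\wedge\dots\wedge\rd u^m)$ the form $\Theta\lambda$ is also closed, so it projects to $E$. As $h$ is injective on $m$-forms on $E$, it equals $\rd u^1\wedge\dots\wedge\rd u^m$. Thus $b(1,\dots,1)\ne0$.

Now suppose that $k_m\ge2$. Put $w^a=u^a_{(k_a-1)1_1}$, and consider the null Lagrangian
\[
\lambda=h\bigl(\rd w^1\wedge\dots\wedge\rd w^{m-1}\wedge\rd(e^{x^1}w^m)\bigr)=e^{x^1}(L_{\ell_1}+L_{\ell_2})\,\omega_0 .
\]
Here, with $f=\prod_a\xi_{a,1}^{k_a-1}$ and $e_1=(1,0,\dots,0)$,
\[
\ell_1=f\det(\xi_1,\dots,\xi_m),\qquad \ell_2=f\det(\xi_1,\dots,\xi_{m-1},e_1),
\]
of multidegrees $\bk$ and $\bk-1_m$. Expand the determinants as sums over permutations. The operator $\det(\p/\p\xi_{a,i})$ pairs each permutation only with itself, and sends $\ell_1$ to $(m-1)!\,\abs{\bk}f$ and $\ell_2$ to $(m-1)!\,(k_m-1)f/\xi_{m,1}$. So
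\[
T(L)=(m-1)!\,\bigl(\abs{\bk}\,b(\bk)+(k_m-1)\,b(\bk-1_m)\bigr)e^{x^1}.
\]
Pull $\Theta\lambda$ back to $E$ by setting $u^\alpha_I=0$ for $\abs{I}>0$. Every term of $L$ contains a derivative of each of $u^1,\dots,u^m$, so the terms \eqref{Eterm} with $l=p<m$ vanish. What remains is $T(L)\,\rd u^1\wedge\dots\wedge\rd u^m$. This is closed, so $T(L)=0$, that is,
\[
\abs{\bk}\,b(\bk)=-(k_m-1)\,b(\bk-1_m).
\]
The same argument applies to any index in place of $m$, and by induction $b(k,\dots,k)\ne0$.

Finally take $L=\frac12(u^1_{k1_1})^2\,u^2_{k1_2}\cdots u^m_{k1_m}$. By \eqref{Et},
\[
T(L)=k^m\,b(k,\dots,k)\,(d_1\cdots d_m)^{k-1}u^1_{k1_1},
\]
so that $s\ge k+m(k-1)$.

Conversely, consider the form $\sum_{p=0}^m(-\tilde P\dver)^p\lambda$ of \cite[Sections~4 and~5]{Sau24}, where $\tilde P$ is the coordinate homotopy operator used there. This has the closure property, and it commutes with translations and diagonal matrices. It therefore satisfies \eqref{Eweight}, so that $\abs{J}$ and the $\abs{K_a}$ are at most $m(k-1)$, and it has order $k+m(k-1)$.

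\begin{Theorem}\label{Tbase}
Let $E=\R^m\times\R^n$ with $n\ge m$. Consider linear differential operators which commute with translations, send Lagrangians of order $k$ to Lepage equivalents of order $s$, and have the closure property. The least possible value of $s$ is $k+m(k-1)$.
\end{Theorem}

For $m,k\ge2$ this exceeds $2k-1$. So no choice of homotopy operators built from the connection alone could have given Theorem~\ref{Tmain}.

\section{Second order Lagrangians}

The principal Lepage equivalent \eqref{Epr} needs no auxiliary data, unlike its analogues of higher order~\cite{HK83}. Neither does the second order Carath\'eodory form~\cite{Olv93}, which is nonlinear and is defined where $L\ne0$. Saunders \cite[Section~9]{Sau24} suspected that no construction of this kind could have the closure property, and we now prove this.

By a \emph{natural construction} we mean a formula giving the coefficients of a Lepage equivalent as smooth functions of the jet coordinates and of finitely many partial derivatives of $L$. It must be defined at least wherever $L\ne0$, and must give the same form in every fibred chart. It has the closure property if, for a null Lagrangian, the form is closed wherever $L\ne0$.

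Suppose that $m\ge2$ and that $\Theta$ is a natural construction for second order Lagrangians with the closure property. On $\R^m\times\R^n$, linearize it at the null Lagrangian $\omega_0$:
\[
\Theta'\lambda=\frac{\rd}{\rd t}\Big|_{t=0}\Theta(\omega_0+t\lambda).
\]
Near any point the form $\Theta(\omega_0+t\lambda)$ is defined for small $t$. So $\Theta'$ is a linear differential operator, $\Theta'\lambda$ is a Lepage equivalent of $\lambda$, and it is closed if $\lambda$ is null. Furthermore $\Theta'$ commutes with the fibred automorphisms preserving $\omega_0$, and hence with the corresponding Lie derivatives. The operator $D\lambda=\Theta'\lambda-\vartheta^{\mathrm{pr}}_\lambda$ commutes with them too. Its values are contact forms, and $\dhor(D\lambda)^{(1)}=0$.

Write $u=u^1$, and consider
\[
\lambda_0=\tfrac12u_{11}^2\,\omega_0,\qquad\lambda_1=x^1\lambda_0,\qquad\lambda_*=u_2u_{11}\,\omega_0 .
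\]
The last is null, since $u_2u_{11}=d_1(u_1u_2)-\frac12d_2(u_1^2)$. The vector fields $Y=x^1\,\p/\p x^2$ and $Z=\frac12(x^1)^2\,\p/\p x^2$ preserve $\omega_0$. Their prolongations satisfy $Yu_{11}=-2u_{12}$ and $Zu_{11}=-2x^1u_{12}-u_2$. Thus $\lambda_*=\Lie_Y\lambda_1-\Lie_Z\lambda_0$, and consequently
\begin{equation}\label{Eshear}
D\lambda_*=\Lie_YD\lambda_1-\Lie_ZD\lambda_0 .
\end{equation}

The three Lagrangians are invariant under translations of $x^2,\dots,x^m$, and are homogeneous of degree two under scaling of the $u^\alpha$. The same is true of their images under $D$. These images are therefore polynomials in $u^\alpha_I$, $\theta^\alpha_I$ and $\rd x^i$, with coefficients depending only on $x^1$. Grade such forms by their weight under simultaneous scaling of $x^2,\dots,x^m$. Then $\rd x^2,\dots,\rd x^m$ have weight $1$, the form $\rd x^1$ has weight $0$, and $u^\alpha_I$ and $\theta^\alpha_I$ have weight $I(1)-\abs{I}\le0$. The operators $\rd$ and $\dhor$ preserve this weight, whereas $\Lie_Y$ and $\Lie_Z$ lower it by one.

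A term of weight $m-1$ must contain the factor $\omega_1=\rd x^2\wedge\dots\wedge\rd x^m$. So for $e=0,1$ the part of $D\lambda_e$ of weight $m-1$ is $\beta\wedge\omega_1$, where $\beta$ is a contact $1$-form. As this part is $\dhor$-closed, $d_1\beta=0$. Looking at a term $\theta^\alpha_I$ of $\beta$ with $I(1)$ as large as possible, we conclude that $\beta=0$.

By \eqref{Eshear}, the part of $D\lambda_*$ of weight $m-2$ now vanishes. The form
\[
\vartheta^{\mathrm{pr}}_{\lambda_*}=\lambda_*+(u_2\theta_1-u_{12}\theta)\wedge\omega_1+u_{11}\theta\wedge\omega_2
\]
has weight $m-2$. It is therefore a homogeneous part of the closed form $\Theta'\lambda_*$, and must itself be closed. But its exterior derivative contains the term $\theta_{11}\wedge\theta\wedge\omega_2$, a contradiction.

A natural construction in any order $k\ge2$ restricts to one in order two. When $m=1$ the Cartan form is natural and has the closure property, and when $k=1$ we have \eqref{EKB}. The answer is therefore complete.

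\begin{Theorem}\label{Tnat}
For any $n\ge1$, a natural construction of Lepage equivalents with the closure property for Lagrangians of order $k\ge1$ exists if and only if $m=1$ or $k=1$.
\end{Theorem}

\section{Homotopy operators and curvature}

A symmetric linear connection $\nabla$ on $M$ gives the vertical tensor $S_\nabla$ of \cite[Section~6]{Sau24}. It acts on forms as a derivation with values in vector fields on $M$, by
\[
S_\nabla\theta^\alpha_I=\p_h\otimes\sum_{0<K\le I}\binom IK\Gamma^h_K\,\theta^\alpha_{I-K}.
\]
We need only $\abs{I}\le3$. Here $\Gamma^h_{1_i}=\delta^h_i$; for $\abs{K}=2$ the $\Gamma^h_K$ are the connection coefficients; and for $\abs{K}=3$ they are the symmetrizations of $\p_j\Gamma^h_{ab}+\Gamma^h_{cj}\Gamma^c_{ab}$. Let $\dhn(X\otimes\omega)=\nabla X\wedge\omega+X\otimes\dhor\omega$, extended to symmetric multivector fields, and let $\Csf$ contract a vector index with a form index. It is conjectured in \cite[Section~8]{Sau24} that, for certain constants $c_{p,q,r}$, the formula
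\begin{equation}\label{Econj}
P_\nabla\omega=\sum_{r\ge0}c_{p,q,r}\,(\Csf\circ\dhn)^r\,\Csf\bigl(S_\nabla^{r+1}\omega\bigr),\qquad\omega\in\Omega^{p,q},
\end{equation}
defines a homotopy operator for $\dhor$. This would require $P_\nabla\dhor\omega=\omega$ for every $\omega\in\Omega^{1,0}$.

Let $M$ be the unit sphere of dimension $m\ge2$, with metric $g$, Levi-Civita connection $\nabla$ and Laplacian $\Delta_g$, and let $E=M\times\R$. For $\omega=\theta$ we have $\Csf S_\nabla\dhor\theta=m\theta$ and $S^2_\nabla\dhor\theta=0$, so that $c_{1,1,0}=1/m$. Next take the global form
\[
\omega=\dver(\Delta_gu)=g^{ab}\bigl(\theta_{ab}-\Gamma^h_{ab}\theta_h\bigr).
\]
For forms in $\Omega^{1,0}$ the coefficient of $\theta$ is the contraction with $\p/\p u$, and does not depend on the coordinates on $M$. For $\omega$ it is zero. For each term of $P_\nabla\dhor\omega$ it is a function on $M$, and we integrate this function over $M$.

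In a term with $r\ge1$ the last operation is $\Csf\circ\dhn$. This sends $\p_j\otimes(X^j\theta+\cdots)$ to $(\operatorname{div}X)\theta+\cdots$, where the dots stand for terms in $\theta_I$ with $\abs{I}>0$. These terms therefore contribute zero to the integral.

For $r=0$, use normal coordinates centred at any point. At that point $\Gamma^h_K=0$ for $\abs{K}=2,3$. So the coefficient of $\theta$ in $\Csf S_\nabla\dhor\omega$ is the sum over $j$ of the coefficient of $\theta_j$ in $d_j\omega$, namely $-\p_j(g^{ab}\Gamma^j_{ab})=\p_j(\Delta_gx^j)$. With $\varrho=\abs{x}$, the polar form of the Laplacian gives
\[
\Delta_gx^j=(m-1)\Bigl(\cot\varrho-\frac{\varrho}{\sin^2\varrho}\Bigr)\frac{x^j}{\varrho}=-\tfrac23(m-1)x^j+O(\varrho^3).
\]
The coefficient is thus the constant $-\frac23m(m-1)$. The integral of the coefficient of $\theta$ in $P_\nabla\dhor\omega$ is $-\frac23(m-1)\operatorname{vol}(M)\ne0$, and so $P_\nabla\dhor\omega\ne\omega$.

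\begin{Theorem}\label{Tconj}
On the trivial line bundle over the round sphere of dimension $m\ge2$, no choice of the constants $c_{p,q,r}$ makes \eqref{Econj} a homotopy operator for $\dhor$.
\end{Theorem}

\section{Discussion}

Theorems~\ref{Text} and~\ref{Tmain} serve different purposes, and cannot be merged. The first keeps any prescribed $1$-contact component. The second sends a null Lagrangian of order $k$ to a form of order $k-1$, and this restricts the $1$-contact component. For instance, when $m=n=2$, the principal Lepage equivalent of $h(\rd u^1_1\wedge\rd u^2_1)$ has coefficients involving third derivatives, so its $1$-contact component is not that of any form on $J^1\pi$. This agrees with the need for an order-reducibility hypothesis in~\cite{Urb22}, where the principal component and horizontality over $J^1\pi$ are both prescribed.

The operator \eqref{Emain} is obtained in each order by finitely many linear algebraic steps and a partition of unity, but it is not canonical. Theorem~\ref{Tnat} shows that no canonical operator exists when $m,k\ge2$. Theorem~\ref{Tbase} shows that, when also $n\ge m$, a connection on the base is not enough for a linear operator of optimal order. We have not determined the least order attainable from such a connection when $n<m$; this does not affect Theorems~\ref{Text} and~\ref{Tmain}, which hold in all dimensions.

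\end{document}
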